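\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{observation}[equation]{Observation}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem*{udefinition}{Definition}
\newtheorem*{uremark}{Remark}
\setenumerate{label=(\arabic*),itemsep=3pt,topsep=3pt,leftmargin=*}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
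\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\itcat}{$(\infty,2)$-category}
\newcommand{\itcats}{$(\infty,2)$-categories}

\title{Absolute properties of morphisms and the four kinds of adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The calculus of mates rests on the fact that having an adjoint is a property of a morphism which is preserved by all functors of $(\infty,2)$-categories and is inherited by limits. We ask which other properties behave in this way. We show that any such property which holds for a two-dimensional vector space is either vacuous or forces the existence of one of the four morphisms $f^L$, $f^R$, $f^Lff^R$ and $f^Rff^L$. The last two are new kinds of adjoints. They can exist when $f$ has no adjoint on either side, they are detected by four equations in the homotopy $2$-category, and they are unique up to contractible choice. If the property is also stable under composition, we show that it is precisely the existence of a string of adjoints of prescribed length.
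\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we prove a converse to the uniqueness of adjoints. Recall that a right adjoint for a morphism $f\colon x\to y$ in an \itcat{} consists of a morphism $f^R\colon y\to x$, a unit, a counit and an infinite hierarchy of coherences. By a theorem of Riehl and Verity \cite{RV}, the space of such data is empty or contractible; see \cite{HNP,Ab} for other approaches. Being a left adjoint is thus a structure, which every functor transports, and at the same time a property, which can be glued along every limit.

This combination is what allows one to pass to adjoints in families. It lies behind the calculus of mates of Haugseng, Hebestreit, Linskens and Nuiten \cite{HHLN}, which matches lax monoidal right adjoints with oplax monoidal left adjoints, and behind its extension to all \itcats{} by Abell\'an, Gagna and Haugseng \cite{AGH}. Since coherences can rarely be written down by hand, one would like to know which other structures on a morphism produce theirs automatically. We make the question precise as follows. All \itcats{} are assumed to have idempotent complete mapping $\infty$-categories.

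\begin{udefinition}
A property $P$ of morphisms in \itcats{} is \emph{absolute} if it satisfies two conditions.
\begin{enumerate}
\item If $f$ has $P$, then so does its image under any functor. For a fully faithful functor the converse also holds.
\item A morphism in a limit $\lim_i C_i$ has $P$ if its image in every $C_i$ does.
\end{enumerate}
We say that $P$ \emph{holds for the plane} if it holds for $\CC^2$, viewed as a morphism in the one-object $2$-category $B\Vect$ of finite-dimensional complex vector spaces.
\end{udefinition}

Absolute properties are close in spirit to the property-like structures of Kelly and Lack \cite{KL}. Holding for the plane is a non-degeneracy condition that involves a single test morphism. It rules out properties such as invertibility, which among vector spaces hold only in dimension at most one.

\subsection*{Four kinds of adjoints}
One might expect that every non-vacuous absolute property implies the existence of a left or a right adjoint. This is false, but for properties that hold for the plane there are exactly two further possibilities.

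To describe them we use that every \itcat{} $C$ embeds locally fully faithfully into a universal \itcat{} $\ol C$ in which all morphisms have both adjoints. In $\ol C$ we can form any composite of iterated adjoints of $f$, and we say that such a composite \emph{exists} if it lies in $C$.

\begin{introthm}\label{thmA}
Let $P$ be an absolute property that holds for the plane. Then either every morphism has $P$, or there is one among the four expressions
\[ f^L,\qquad f^R,\qquad f^Lff^R,\qquad f^Rff^L \]
which exists for every morphism $f$ with $P$. Conversely, the existence of each of these is a non-vacuous absolute property that holds for the plane, and none of the four implies another.
\end{introthm}

For each of the four choices of $g$, the morphism $f$ is a retract of $fgf$, so that $g$ is a generalised inverse of $f$. An ordinary adjoint comes with one unit and one counit. The third expression comes with two counits and the fourth with two units, and we call them the \emph{counital} and the \emph{unital adjoint} of $f$. To our knowledge they have not been considered before. They can be recognised without reference to $\ol C$, and they satisfy the analogue of the theorem of Riehl and Verity:

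\begin{introthm}\label{thmB}
A morphism $f\colon x\to y$ in an \itcat{} has a counital adjoint if and only if there are a morphism $g\colon y\to x$ and $2$-morphisms
\[ e\colon fg\to \id_y,\qquad e'\colon gf\to\id_x,\qquad c\colon f\to fgf,\qquad d,d'\colon g\to gfg \]
which in the homotopy $2$-category satisfy
\[ (ef)\circ c=\id_f,\qquad (fe')\circ c=\id_f,\qquad (efg)\circ(fd)=\id_{fg},\qquad (gfe')\circ(d'f)=\id_{gf}. \]
Moreover, there is an explicit $2$-category $\Adj^{\mathrm{cu}}$ under $[1]$, the walking counital adjunction, such that the space of extensions of $f$ to $\Adj^{\mathrm{cu}}$ is contractible in this case and empty otherwise. Reversing the $2$-morphisms gives the same statements for unital adjoints.
\end{introthm}

For example, the connective cover $\tau_{\geq0}$, regarded as an endofunctor of spectra, has neither a left nor a right adjoint, but it is its own counital adjoint. Dually, every Bousfield localisation, regarded as an endofunctor, is its own unital adjoint.

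\subsection*{Composition and the calculus of mates}
The mate correspondences of \cite{HHLN,AGH} are equivalences between \itcats{} whose morphisms are componentwise left or right adjoints. To formulate them one needs these classes to be closed under composition. Under this additional requirement we obtain a complete list. Let us write $f_0=f$ and $f_n\dashv f_{n+1}$ for the iterated adjoints of $f$.

\begin{introthm}\label{thmC}
The absolute properties that hold for the plane and are closed under composition are in bijection with the intervals $I\subseteq\ZZ$ containing $0$, which may be unbounded. The property belonging to $I$ is that $f_n$ exists for all $n\in I$.
\end{introthm}

We deduce that passing to an odd iterated adjoint is the only natural way to reverse such a class of morphisms compatibly with composition (Corollary \ref{cor:reverse}). In this sense the calculus of mates has no competitors.

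\subsection*{From the plane to arbitrary morphisms}
Theorems \ref{thmA} and \ref{thmC} rest on the following description, which turns questions about all \itcats{} into questions about words.

\begin{introthm}\label{thmD}
For an absolute property $P$ the following are equivalent.
\begin{enumerate}
\item $P$ holds for the plane.
\item $P$ holds for every morphism that has all iterated left and right adjoints.
\item There is a set of words in the symbols $f_n$ such that a morphism has $P$ if and only if the corresponding composites of its iterated adjoints all exist.
\end{enumerate}
In this case $P$ is corepresented by an epimorphism $[1]\to E$ of \itcats{}, where $E$ is an ordinary $2$-category of planar matchings.
\end{introthm}

Two results from the literature enter the proofs in an essential way, besides \cite{RV}. One is the description of adjoints among lax transformations in \cite{AGH}. The other is the planar case of the tangle hypothesis of Ayala and Francis \cite{AF}. The embedding $C\to\ol C$ was established for ordinary monoidal categories by Delpeuch \cite{De} and by Coulembier, Street and Van den Bergh \cite{CSV}, and adjoints were freely adjoined to categories and $\infty$-categories in \cite{DPP,RR}. Our use of equalisers to shrink an example goes back to Isbell's dominions \cite{Is}. The proof that (1) implies (2) is similar in spirit to Chirvasitu's generation theorems for free unitary quantum groups \cite{Ch}, where non-crossing pairings also arise as common invariants.

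\begin{uremark}
We do not classify the absolute properties that fail for the plane. The hypothesis cannot be dropped from Theorem \ref{thmC}, as fully faithful left adjoints show. We do not settle whether it can be dropped from the first assertion of Theorem \ref{thmA}.
\end{uremark}

\subsection*{Organisation}
Section \ref{sec:completion} constructs $\ol C$ and recalls the free morphism with all adjoints. In Section \ref{sec:type} we describe the absolute properties satisfying condition (2) of Theorem \ref{thmD}, and we prove Theorem \ref{thmB}. For such properties, Section \ref{sec:class} establishes Theorems \ref{thmA} and \ref{thmC} as Theorems \ref{thm:four} and \ref{thm:comp}. Section \ref{sec:plane} shows that condition (2) can be tested on the plane, which completes the proofs.

\subsection*{Conventions}
We write $\Cat_2$ for the $\infty$-category of small \itcats{} and enlarge the universe where needed. Juxtaposition denotes horizontal composition and $\circ$ denotes vertical composition. An \itcat{} is \emph{ordinary} if its spaces of $2$-morphisms are discrete, and it \emph{has adjoints} if every morphism has a left and a right adjoint.

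Completing all mapping $\infty$-categories under idempotents is a localisation of $\Cat_2$ with locally fully faithful unit. Whenever we speak of absolute properties in an \itcat{} that is not complete in this sense, we mean its completion.

\section{Adjoint completions}\label{sec:completion}

This section collects the tools we need. In \S\ref{sub:pairs} we reduce to \itcats{} with two objects. In \S\ref{sub:free} we use the calculus of mates to show that adjoining adjoints creates no new $2$-morphisms between old morphisms. In \S\ref{sub:F} we describe the result for the walking arrow.

\subsection{Pairs}\label{sub:pairs}

\begin{definition}
A \emph{pair} is an \itcat{} $C$ with a morphism $f\colon x\to y$ such that every object of $C$ is equivalent to $x$ or $y$. A \emph{map of pairs} is a functor under $[1]$.
\end{definition}

We allow $x\simeq y$. Equivalently, a pair is a categorical algebra with set of objects $\{x,y\}$ in the sense of \cite{GH}, together with a morphism from $x$ to $y$. That is, it consists of four mapping $\infty$-categories, a coherent composition and the morphism $f$. From this description we read off the following.

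\begin{observation}\label{obs:pairs}\leavevmode
\begin{enumerate}
\item A morphism $f$ in an arbitrary \itcat{} $C$ determines a pair, namely the full subcategory on its source and target. Passing to this pair does not affect absolute properties. Maps into it from a pair $E$ are the same as extensions of $f\colon[1]\to C$ along $[1]\to E$.
\item Limits of pairs are computed on mapping $\infty$-categories, so they map fully faithfully to the limits in $\Cat_2$. Hence absolute properties are inherited by limits of pairs.
\item If $C\to D$ is a locally fully faithful map of pairs, then $\Map(E,C)\to\Map(E,D)$ is an inclusion of path components. Its image consists of the maps that take every $1$-morphism of $E$ into $C$.
\end{enumerate}
\end{observation}

\subsection{Freely adjoining adjoints}\label{sub:free}
Let $\Adj$ be the walking adjunction. By \cite[Section 4.4]{RV}, the functor $[1]\to\Adj$ selecting the left adjoint is an epimorphism in $\Cat_2$, and a morphism extends along it precisely when it has a right adjoint. We also use the following part of \cite[Theorem B]{AGH}: a natural transformation between functors $A\to B$ whose components have right adjoints has a right adjoint in the \itcat{} $\Fun^{\mathrm{lax}}(A,B)$ of functors and lax transformations.

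\begin{proposition}\label{prop:embed}
Let $u\colon C\to D$ be a pushout in $\Cat_2$ of a coproduct of copies of $[1]\to\Adj$. Then $u$ is locally fully faithful.
\end{proposition}

\begin{proof}
Fix $s\in C$. Let $\mathcal P$ denote presheaves, made functorial by left Kan extension, and let $h$ denote the Yoneda embedding. The functor $u$ induces a natural transformation
\[ \theta\colon \mathcal P\big(C(s,-)\big)\longrightarrow \mathcal P\big(D(us,u-)\big), \]
which we regard as a functor $C\to\Fun^{\mathrm{lax}}([1],\mathbf{CAT})$. Here $\mathbf{CAT}$ is the \itcat{} of large $\infty$-categories. This functor sends each morphism of $C$ to a natural transformation whose two components are left Kan extension functors. Hence it sends each morphism to a left adjoint, and so it extends to a functor $\Theta$ on $D$.

Put $M=\ev_0\Theta$. Since $u$ is an epimorphism, we have $\ev_1\Theta\simeq\mathcal P(D(us,-))$. For $t\in C$ define
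\[ m\colon D(us,ut)\longrightarrow\mathcal P\big(C(s,t)\big),\qquad m(w)=M(w)\big(h(\id_s)\big). \]
Then $mu\simeq h$. Evaluating the lax square $\Theta(w)$ at $h(\id_s)$ gives a map $\theta_t m(w)\to h(w)$. It is natural in $w$, and it is invertible if $w$ comes from $C$. For $a,b\in C(s,t)$ consider the maps
\[ \Map(a,b)\xrightarrow{\ u\ }\Map(ua,ub)\xrightarrow{\ m\ }\Map(mua,mub)\xrightarrow{\ \theta_t\ }\Map(\theta_tmua,\theta_tmub). \]
By the Yoneda lemma, the composite of the first two and the composite of the last two are equivalences. So all three maps are equivalences.
\end{proof}

\begin{construction}\label{con:completion}
Starting from $C$, freely adjoin right adjoints to all morphisms, then left adjoints, and then complete the mapping $\infty$-categories under idempotents. Repeat this $\omega_1$ times, taking colimits at limit stages, and call the result $\ol C$.

Every morphism and every coherent idempotent of $\ol C$ comes from some stage. So $\ol C$ has adjoints and is locally idempotent complete, and by construction it is initial under $C$ with these properties. The functor $C\to\ol C$ is essentially surjective. It is locally fully faithful by Proposition \ref{prop:embed} and its dual, because mapping $\infty$-categories commute with filtered colimits.
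\end{construction}

\subsection{The free fully adjointable morphism}\label{sub:F}

\begin{definition}\label{def:F}
Consider letters $f_n$ for $n\in\ZZ$, where $f_n\colon x\to y$ for even $n$ and $f_n\colon y\to x$ for odd $n$. A \emph{word} is a composable string of letters; there are two empty words $\id_x$ and $\id_y$.

Let $u$ and $v$ be parallel words, written on the bottom and top edge of a square. A \emph{matching} $u\to v$ is an isotopy class of disjoint arcs in the square which pair off all letters, and each of which joins
\begin{enumerate}
\item $f_n$ at the bottom to $f_n$ at the top, or
\item $f_{n+1}$ to $f_n$, from left to right, at the top, or
\item $f_n$ to $f_{n+1}$, from left to right, at the bottom.
\end{enumerate}
Words and matchings form a strict $2$-category $F$, in which $f_n\dashv f_{n+1}$. We regard it as a pair by means of $f=f_0$.
\end{definition}

\begin{observation}\label{obs:turn}
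Orient the arcs upwards at even letters and downwards at odd letters. Conditions (1)--(3) say that along an arc the index increases by the signed number of clockwise half-turns. In particular, composing matchings never creates a closed loop.

Every matching factors through the word formed by its arcs of type (1). Hence a retract of a word $u$ has at most as many letters as $u$, and every idempotent matching splits.
\end{observation}

\begin{theorem}[Ayala--Francis]\label{thm:AF}
The functor $\ol{[1]}\to F$ is an equivalence.
\end{theorem}

\begin{proof}
By \cite[Theorem 0.1 and Section 5]{AF}, the free monoidal $\infty$-category with left and right duals on one object is the ordinary category of framed tangles in the plane. It consists of words and matchings as above, except that all letters may be composed; compare \cite{JS}. Its idempotents split, so its delooping is $\ol{B\NN}$.

It remains to pass from one object to two. The equivalence $(\Cat_2)_{/B\ZZ}\simeq\Fun(B\ZZ,\Cat_2)$ given by taking fibres preserves and reflects the existence of adjoints and local idempotent completeness. It therefore commutes with Construction \ref{con:completion}. The fibre of $B\NN\to B\ZZ$ is the poset $\ZZ$, so $\ol\ZZ$ is the fibre of $\ol{B\NN}\to B\ZZ$. This is the ordinary $2$-category of words in the iterated adjoints of the arrows $k\to k+1$, and matchings between them.

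As $[1]$ is a retract of $\ZZ$, we find that $\ol{[1]}$ is ordinary and maps locally faithfully to $\ol\ZZ$. By its universal property all its morphisms are retracts of words. Finally, every matching is a composite of units and counits.
\end{proof}

\begin{notation}
A morphism $f$ in $D$ is \emph{fully adjointable} if it has all iterated left and right adjoints. It then extends uniquely to a functor $F\to D$, and we write $w(f)$ for the image of a word $w$. For any morphism $f$ in $C$, we say that $w(f)$ \emph{exists} if $w(f)\in\ol C$ lies in $C$.
\end{notation}

\section{Properties of adjoint type}\label{sec:type}

We say that an absolute property is \emph{of adjoint type} if it holds for all fully adjointable morphisms, or equivalently for the pair $F$. In \S\ref{sub:criterion} we identify these properties with certain sets of words and show that their coherence can be checked in ordinary $2$-categories. In \S\ref{sub:new} we apply this to the two new kinds of adjoints.

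\subsection{A coherence criterion}\label{sub:criterion}
A \emph{subpair} $E\subseteq F$ is a locally full sub-$2$-category which contains $f$ and is closed under retracts of $1$-morphisms. We identify it with its set of words.

\begin{proposition}\label{prop:criterion}
For a subpair $E\subseteq F$ the following are equivalent.
\begin{enumerate}
\item The functor $[1]\to E$ is an epimorphism in $\Cat_2$.
\item For every functor $\phi\colon E\to D$ to an ordinary $2$-category with adjoints and every $w\in E$, the morphism $w(\phi f)$ is a retract of $\phi(v)$ for some $v\in E$ parallel to $w$.
\item For every $w\in E$, the morphism $w(f)\in\ol E$ lies in $E$.
\end{enumerate}
\end{proposition}

Note that (3) is not a tautology, since $w(f)$ is formed from the freely adjoined adjoints of $f$.

\begin{proof}
Assuming (1), the functor $\phi$ is equivalent to the restriction of the functor $F\to D$ classifying $\phi f$, which gives (2). Taking for $D$ the homotopy $2$-category of $\ol E$ shows that (2) implies (3).

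Now assume (3). Write $i\colon E\to F$ and $j\colon E\to\ol E$ for the two inclusions. Let $\sigma\colon F\to\ol E$ be the unique map of pairs, and let $\rho\colon\ol E\to F$ be the extension of $i$. Then $\rho\sigma\simeq\id$ by Theorem \ref{thm:AF}.

By (3) and Observation \ref{obs:pairs}(3), we have $\sigma i\simeq j\tau$ for some map of pairs $\tau\colon E\to E$. Then $i\tau\simeq\rho j\tau\simeq\rho\sigma i\simeq i$, so $\tau\simeq\id$ by the same observation. Hence $\sigma\rho j\simeq\sigma i\simeq j$, and so $\sigma\rho\simeq\id$. This shows that $\ol E\simeq F$.

For any pair $C$, the space of maps of pairs $\Map(E,C)$ is therefore a union of components of $\Map(E,\ol C)\simeq\Map(F,\ol C)\simeq *$. This is (1).
\end{proof}

\begin{definition}
A subpair $E\subseteq F$ is \emph{determinate} if it satisfies these conditions. We then write $P_E$ for the property that a morphism extends along $[1]\to E$.
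\end{definition}

\begin{observation}\label{obs:PE}
The spaces of such extensions are empty or contractible, and they commute with limits. Together with Observation \ref{obs:pairs}(1), this shows that $P_E$ is an absolute property of adjoint type.

Suppose that $C\to D$ is locally fully faithful and that a morphism $f$ of $C$ becomes fully adjointable in $D$. The only extension of $f$ to a functor $E\to D$ is the restriction of $F\to D$. Hence $f$ has $P_E$ in $C$ if and only if $w(f)\in D$ lies in $C$ for all $w\in E$. It suffices to check this on words that generate $E$ under composition and retracts.
\end{observation}

\begin{theorem}\label{thm:bijection}
The assignment $E\mapsto P_E$ is a bijection from determinate subpairs of $F$ to absolute properties of adjoint type.
\end{theorem}

\begin{proof}
By Observation \ref{obs:PE}, a determinate $E$ is the smallest subpair of $F$ having $P_E$. This proves injectivity.

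Let $P$ be of adjoint type, and let $E$ be the intersection of all subpairs of $F$ that have $P$. It is a limit of pairs that have $P$, so it has $P$. Let $C$ be any pair with $P$. Then $C$, $\ol C$ and $F$ all have $P$, and hence so does $C\times_{\ol C}F$. This pullback is the subpair of those words $w$ for which $w(f)$ exists in $C$. It must therefore contain $E$.

Taking $C=E$ shows that $E$ is determinate. For general $C$ we conclude that $P$ implies $P_E$. Conversely $P_E$ implies $P$, because $E$ has $P$.
\end{proof}

\subsection{Unital and counital adjoints}\label{sub:new}

\begin{definition}
Let $\Adj^{\mathrm{cu}}\subseteq F$ be the subpair generated by $f$ and $f_{-1}f_0f_1$. Let $\Adj^{\mathrm u}\subseteq F$ be the subpair generated by $f$ and $f_1f_0f_{-1}$. A \emph{counital datum} for a morphism $f$ in a $2$-category is a tuple $(g,e,e',c,d,d')$ satisfying the four equations of Theorem \ref{thmB}.
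\end{definition}

In the next two lemmas $f$ is a morphism in an ordinary $2$-category with adjoints $L\dashv f\dashv R$. We write the units and counits as
\[ \eta\colon\id\to Rf,\qquad \epsilon\colon fR\to\id,\qquad \eta'\colon\id\to fL,\qquad \epsilon'\colon Lf\to\id. \]
Reversing the $1$-morphisms exchanges $L$ with $R$, and primed with unprimed symbols.

\begin{lemma}\label{lem:datum}
The morphism $g=LfR$ is part of a counital datum for $f$.
\end{lemma}

\begin{proof}
Let $c=\eta'f\eta$, and put
\begin{align*}
e&=\epsilon\circ(f\epsilon'R), & d&=L\big((f\eta L)\circ\eta'\big)fR,\\
e'&=\epsilon'\circ(L\epsilon f), & d'&=Lf\big((R\eta'f)\circ\eta\big)R.
\end{align*}
The triangle identity $(f\epsilon')\circ(\eta'f)=\id$ gives $(ef)\circ c=(\epsilon f)\circ(f\eta)=\id_f$. The triangle identity $(\epsilon'L)\circ(L\eta')=\id$ gives $(efg)\circ(fd)=(\epsilon fg)\circ(f\eta g)=\id_{fg}$. The other two equations follow by symmetry.
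\end{proof}

\begin{lemma}\label{lem:retract}
For every counital datum for $f$, the morphism $LfR$ is a retract of $gfg$.
\end{lemma}

\begin{proof}
Let $\bar e\colon g\to R$ be the mate of $e$. The $2$-morphism $(\bar efg)\circ d\colon g\to Rfg$ is adjoint to $(efg)\circ(fd)=\id_{fg}$, so it equals $\eta g$. Put $\beta=(gfe')\circ(df)\colon gf\to gf$. By the interchange law
\[ (\bar ef)\circ\beta=(Rfe')\circ(\bar efgf)\circ(df)=(Rfe')\circ(\eta gf)=\eta\circ e'. \]
Consequently
\[ (f\bar ef)\circ(f\beta)\circ c=(f\eta)\circ(fe')\circ c=f\eta. \]
Let $s\colon fR\to fg$ be the mate of $(f\beta)\circ c\colon f\to fgf$. Taking mates in the last equation gives $(f\bar e)\circ s=\id_{fR}$.

Thus $fR$ is a retract of $fg$, and by symmetry $Lf$ is a retract of $gf$. So $LfR$ is a retract of $Lfg$, which is a retract of $gfg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The counital datum of Lemma \ref{lem:datum} in $F$ involves only composites of $f$ and $g=f_{-1}f_0f_1$, so it lies in $\Adj^{\mathrm{cu}}$. Let $\phi$ be a functor from $\Adj^{\mathrm{cu}}$ to an ordinary $2$-category with adjoints. It carries this datum to a counital datum for $\phi f$. By Lemma \ref{lem:retract}, the morphism $g(\phi f)$ is a retract of $\phi(gfg)$. This verifies condition (2) of Proposition \ref{prop:criterion} on the generators, and hence on all words of $\Adj^{\mathrm{cu}}$. So $\Adj^{\mathrm{cu}}$ is determinate.

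By Observation \ref{obs:PE}, a morphism $f$ in $C$ extends to $\Adj^{\mathrm{cu}}$ if and only if $f^Lff^R$ exists, and then the space of extensions is contractible. An extension provides a counital datum in the homotopy $2$-category of $C$. Conversely, given such a datum, Lemma \ref{lem:retract} exhibits $f^Lff^R\in\ol C$ as a retract of $gfg\in C$, so it exists.

Reversing the $2$-morphisms exchanges left and right adjoints. This shows that $\Adj^{\mathrm u}$ is determinate, and gives the statements about unital adjoints.
\end{proof}

\begin{example}
Let $f=ip$, where $i\dashv i^R$ and $p^L\dashv p$ are adjunctions with invertible units. In $\ol C$ the morphism $i^Li$ is left adjoint to $i^Ri\simeq\id$, and $pp^R$ is right adjoint to $pp^L\simeq\id$. So both are equivalent to identities, and
\[ f^Lff^R\simeq p^Li^Li\,pp^Ri^R\simeq p^Li^R \]
exists. Taking $p=i^R$ shows that every coreflection, regarded as an endomorphism, is its own counital adjoint. This applies to $\tau_{\geq0}$ on spectra, which is not exact and therefore has no adjoint on either side.
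\end{example}

\section{The classification}\label{sec:class}

We now determine the smallest non-trivial determinate subpairs of $F$. The method is to construct two functors out of a subpair that agree on $f$, and to conclude that they agree on every word. In \S\ref{sub:walks} we single out the words that matter. In \S\ref{sub:four} we show that there are only four kinds of adjoints, and in \S\ref{sub:comp} we treat composition.

\subsection{Walks}\label{sub:walks}

\begin{definition}
A \emph{walk from $i$ to $j$} is a non-empty word $f_{n_1}\cdots f_{n_r}$ with $n_1=i$, $n_r=j$ and $|n_k-n_{k+1}|=1$ for all $k$. We write $\langle i,j\rangle$ for the unique monotone walk from $i$ to $j$.
\end{definition}

The four expressions in Theorem \ref{thmA} are the four walks $\langle\pm1,\pm1\rangle$.

\begin{lemma}\label{lem:walks}\leavevmode
\begin{enumerate}
\item The word $\langle i,j\rangle$ is a retract of every walk from $i$ to $j$.
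\item If a walk from $i$ to $j$ is a retract of a word $u$, then $u$ is a walk from $i$ to $j$.
\item An empty word is not a retract of a non-empty one.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk that is not monotone contains a subword $f_nf_{n\pm1}f_n$. This subword retracts onto $f_n$ by a triangle identity, so (1) follows by induction.

For the rest we use a representation of $F$. Let $\Ch$ be the category of chain complexes in $\Vect$, and let $\ev_p\colon\Ch\to\Vect$ be evaluation in degree $p$. Let $K_p(V)$ be the complex $V\xrightarrow{\id}V$ in degrees $p$ and $p-1$. Then $K_p\dashv\ev_p\dashv K_{p+1}$, so the endofunctors
\[ \phi_n=K_{\lfloor n/2\rfloor}\,\ev_{\lfloor (n-1)/2\rfloor} \]
of $\Ch$ satisfy $\phi_n\dashv\phi_{n+1}$.

The functor $\ev_qK_p$ is the identity if $p-q\in\{0,1\}$ and is zero otherwise. So if $m-n$ is odd, then $\phi_m\phi_n\neq0$ precisely when $|m-n|=1$. It follows that
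\[ w(\phi_0)\cong\begin{cases}\id & \text{if $w$ is empty,}\\ K_{\lfloor i/2\rfloor}\,\ev_{\lfloor (j-1)/2\rfloor} & \text{if $w$ is a walk from $i$ to $j$,}\\ 0&\text{otherwise.}\end{cases} \]
Evaluating on one-dimensional complexes shows that among $\id$ and the functors $K_p\ev_q$, none is zero and none is a retract of another. This gives (3). It also gives (2), because the parities of $i$ and $j$ are determined by the source and target of the word.
\end{proof}

\subsection{The four kinds}\label{sub:four}

\begin{construction}\label{con:zero}
For a subpair $E$, let $E_+$ be the strict $2$-category obtained by adjoining to each mapping category a zero object and zero morphisms, which are absorbing for horizontal composition.

Call a set $S\subseteq E$ of words an \emph{ideal} if it is closed under composition on both sides with words of $E$. Let $E/S$ be the quotient of $E_+$ in which every $2$-morphism that factors through a word of $S$ is identified with zero. A word becomes a zero object in $E/S$ if and only if it is a retract of a word of $S$.

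Now let $B$ be either $\{\id_x,\id_y\}$ or $\{\id_x,\id_y,f\}$. Suppose that $E\smallsetminus B$ is an ideal, and that no word of $B$ is a retract of a word of $E\smallsetminus B$. The only matchings between words of $B$ are identities, and by assumption these do not factor through $E\smallsetminus B$. Hence there is a strict functor
\[ z_B\colon E\longrightarrow E_+ \]
that fixes the words of $B$ and sends all other words to zero.
\end{construction}

\begin{lemma}\label{lem:through}
Let $E$ be determinate. Then every non-empty word of $E$ is a retract of $afb$ for some $a,b\in E$.
\end{lemma}

\begin{proof}
Let $S$ be the ideal of all words $afb$ with $a,b\in E$. By Lemma \ref{lem:walks}(3), Construction \ref{con:zero} applies to $B=\{\id_x,\id_y\}$. Composing the inclusion $E\to E_+$ and the functor $z_B$ with the quotient map gives two functors $E\to E/S$. Both fix the objects and send $f$ to a zero object. Since $E$ is determinate, they are equivalent. So every non-empty word is a zero object in $E/S$.
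\end{proof}

\begin{theorem}\label{thm:four}
Every determinate subpair $E\neq[1]$ contains one of the four words $\langle\pm1,\pm1\rangle$. Each of these words generates, together with $f$, a determinate subpair that contains none of the other three.
\end{theorem}

\begin{proof}
We first claim that $E$ contains a walk other than $f$. Suppose not, and let $B=\{\id_x,\id_y,f\}$. Then $E\smallsetminus B$ consists of the non-empty words of $E$ that are not walks. These form an ideal, and by Lemma \ref{lem:walks} none of them has a word of $B$ as a retract. So $z_B$ is defined. It agrees with the inclusion $E\to E_+$ on $f$ and is therefore equivalent to it. But no word is a zero object in $E_+$. Hence $E=B$, contrary to our assumption.

So let $w\neq f$ be a walk in $E$. By Lemma \ref{lem:through} it is a retract of some $afb$, which is a walk by Lemma \ref{lem:walks}(2). The only retract of $f$ is $f$ itself, so $a$ and $b$ are not both empty.

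If $a$ is non-empty, then it is a walk ending in $\pm1$. Apply Lemma \ref{lem:through} again to write $a$ as a retract of $a'fb'$. This word is again a walk ending in $\pm1$, so $b'$ is non-empty and is a walk from $\pm1$ to $\pm1$. If $b$ is non-empty, the symmetric argument produces such a walk in $E$ as well. By Lemma \ref{lem:walks}(1), $E$ contains one of the words $\langle\pm1,\pm1\rangle$.

For the second assertion, let $g=\langle i,j\rangle$ with $i,j\in\{\pm1\}$. If $i\neq j$, the subpair generated by $f$ and $g$ is determinate by \S\ref{sub:new}. If $i=j$, it is determinate by Proposition \ref{prop:criterion}(2), since functors preserve adjoints. In either case its words $y\to x$ are the retracts of the words $g(fg)^k$, which are walks from $i$ to $j$. By Lemma \ref{lem:walks}(2), none of the other three words is among them.
\end{proof}

\subsection{Properties closed under composition}\label{sub:comp}
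For an interval $0\in I\subseteq\ZZ$, let $P_I$ be the property that $f_n$ exists for all $n\in I$. Applying \cite{RV} repeatedly shows that $P_I$ is absolute. It is clearly of adjoint type and closed under composition.

\begin{theorem}\label{thm:comp}
Every absolute property of adjoint type that is closed under composition equals $P_I$ for a unique interval $I$.
\end{theorem}

\begin{proof}
Write the property as $P=P_E$. Let $I$ be the set of all $n$ such that $f_n$ occurs as a letter in some word of $E$. We claim that $f_n\in E$ for all $n\in I$.

We use the bicategory $E^\oplus$ of matrices over $E$. To form it, first linearise the mapping categories of $E$ over $\CC$ and complete them under finite direct sums and idempotents. The objects of $E^\oplus$ are finite sequences of objects of $E$, and its morphisms are matrices with entries in these categories. The functor $E^\oplus\to F^\oplus$ is locally fully faithful. Consider the endomorphism
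\[ u=\begin{pmatrix}\id&0\\ f&\id\end{pmatrix}\cong
\begin{pmatrix}\id&0&0\\0&\id&\id\end{pmatrix}
\begin{pmatrix}\id&0&0\\0&\id&0\\0&0&f\end{pmatrix}
\begin{pmatrix}\id&0\\0&\id\\ \id&0\end{pmatrix} \]
of the object $(x,y)$. Each outer factor is left and right adjoint to its transpose, so it has $P$. The middle factor is the image of $f$ under the functor $E\to E^\oplus$ given on objects by $t\mapsto(x,y,t)$, so it has $P$ too. Hence $u$ has $P$ in $E^\oplus$.

In $F^\oplus$ the morphism $u$ is fully adjointable. Its iterated adjoints are $u_n\cong\id\oplus\tilde f_n$, where $\tilde f_n$ is the matrix whose only non-zero entry is $f_n$. Suppose that $f_n$ occurs in $w\in E$. Then $\tilde f_n$ is a direct summand of $w(u)$, which lies in $E^\oplus$ by Observation \ref{obs:PE}. So $\id_{f_n}$ is a linear combination of matchings that factor through words of $E$. Matchings are linearly independent, so $\id_{f_n}$ itself factors through such a word. This proves the claim.

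It follows that $E$ consists of all words in the letters $f_n$ with $n\in I$. For $n\in I$, Lemmas \ref{lem:through} and \ref{lem:walks}(2) provide a walk in $E$ from $n$ to $n$ that passes through $0$. So $I$ is an interval, and $P=P_I$ by Observation \ref{obs:PE}.

For uniqueness, consider the subpair generated by the letters with index in a given interval. By Lemma \ref{lem:walks}(2) it contains no other $f_n$, so different intervals give different properties.
\end{proof}

\begin{corollary}\label{cor:reverse}
Suppose that to every morphism $f\colon x\to y$ with $P_I$ we assign a morphism $f^\dagger\colon y\to x$. Suppose that $\phi(f^\dagger)\simeq(\phi f)^\dagger$ for all functors $\phi$, and that $(f'f)^\dagger\simeq f^\dagger f'^\dagger$. Then there is an odd $n\in I$ such that $f^\dagger\simeq f_n$ for all $f$.
\end{corollary}

\begin{proof}
Applying $\dagger$ to the universal morphism with $P_I$ gives a word $w$, of odd length $2k+1$, such that $f^\dagger\simeq w(f)$ for all $f$. In the bicategory of matrices of vector spaces, take the column $f=(\CC,\CC)^T$ and the row $f'=(\CC,0)$. Then $w(f'f)$ has dimension $1$, whereas $w(f)w(f')$ has dimension $2^k$. Hence $k=0$.
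\end{proof}

\section{The plane as a test object}\label{sec:plane}

It remains to prove that an absolute property $P$ which holds for the plane is of adjoint type. We do so by cutting $F$ out of $B\Vect$ with limits. In \S\ref{sub:theories} we discard the superfluous $1$-morphisms, and in \S\ref{sub:invariants} the superfluous $2$-morphisms.

\subsection{Theories}\label{sub:theories}

\begin{definition}
A \emph{theory} is a strict $2$-category $T$ with a strict functor $F\to T$ that is bijective on objects and $1$-morphisms. A map of theories is a strict functor under $F$. If $C$ is an ordinary pair with adjoints, we let $T(C)$ be the theory whose $2$-morphisms $u\to v$ are the $2$-morphisms $u(f)\to v(f)$ in $C$.
\end{definition}

The local idempotent completion of a theory is an ordinary pair with adjoints. For $T(C)$ it is the locally full subcategory of $C$ on the retracts of the morphisms $w(f)$.

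\begin{lemma}\label{lem:dominion}
Let $C$ be an ordinary pair with adjoints. If $C$ has $P$, then so does $T(C)$.
\end{lemma}

\begin{proof}
Replace $C$ by the following equivalent strict $2$-category. Its $1$-morphisms are the composable strings of symbols, where a symbol is either a letter $f_n$ or a formal copy $[v]$ of a $1$-morphism $v$ of $C$. Its $2$-morphisms are those of $C$ between the composites.

Let $D$ be the strict pushout of two copies of this $2$-category, which we call red and blue, along the free category on the letters $f_n$. The two inclusions $r,b\colon C\to D$ are maps of pairs. After completing $D$, their equaliser has $P$. It therefore suffices to show that the equaliser maps into the completion of $T(C)$. In other words, we must show that a morphism $v$ with $r[v]\cong b[v]$ is a retract of some $w(f)$.

Every $2$-morphism of $D$ is a composite of whiskered red and blue $2$-morphisms. So an isomorphism $r[v]\to b[v]$ is represented by a string diagram in a square, with one red string ending on the bottom edge and one blue string ending on the top edge. Its nodes are red or blue. Its strings are red, blue or black, where the black ones are those labelled by letters. No red node meets a blue string, and no blue node meets a red string. Forgetting the colours, the diagram evaluates to an automorphism of $v$ in $C$.

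Consider the union of the bottom edge, the red nodes and the red strings, and take a thin regular neighbourhood of its component containing the bottom edge. The frontier of this neighbourhood contains an embedded arc $\gamma$ from the left edge to the right edge. This arc avoids all nodes and crosses only black strings.

Choose an isotopy of the square, fixing the top and bottom edges, that carries $\gamma$ to a horizontal segment. By twisting the strings in small annuli around the nodes, we may assume that it does not rotate the nodes. In a $2$-category with adjoints, such an isotopy does not change the value of a diagram, provided each string is relabelled by iterated adjoints as it turns; see \cite{JS} and \cite[Section 4.1]{Se}. The horizontal segment then meets only strings labelled by iterated adjoints of $f$. So our automorphism of $v$ factors through some $w(f)$.
\end{proof}

\begin{corollary}\label{cor:limits}
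The theories that have $P$ are closed under limits, computed on sets of $2$-morphisms.
\end{corollary}

\begin{proof}
Given a diagram of theories $T_i$ with $P$, let $C$ be the limit of their completions, formed in pairs. Then $C$ is ordinary, has adjoints and has $P$. Since $T(C)\cong\lim_iT_i$, Lemma \ref{lem:dominion} applies.
\end{proof}

\subsection{The invariants of a plane}\label{sub:invariants}
For a finite-dimensional vector space $U$, let $T(U)$ be the theory of the morphism $U$ in $B\Vect$. Here even letters are sent to $U$ and odd letters to $U^*$, with the standard evaluation and coevaluation maps.

\begin{theorem}\label{thm:plane}
An absolute property that holds for the plane is of adjoint type.
\end{theorem}

\begin{proof}
Let $V=\CC^2$. By Lemma \ref{lem:dominion} the theory $T(V)$ has $P$. By Corollary \ref{cor:limits} it contains a smallest subtheory $T$ with $P$. The equaliser of two maps of theories out of $T$ has $P$ again. Hence:
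\begin{equation}\label{eq:unique}
\text{any two maps from $T$ to a given theory are equal.}
\end{equation}

We will show that $F\to T$ is bijective on $2$-morphisms, so that $F$ has $P$. By taking mates, it suffices to consider $2$-morphisms $\alpha\colon\id\to w$ with empty source. These are tensors in $w(V)$. A \emph{pairing} $\pi$ of $w$ is a bijection between its even and its odd letters. It determines a tensor $\pi(U)\in w(U)$, namely a product of coevaluations. Since $\dim V\geq2$, distinct pairings give non-proportional tensors $\pi(V)$. In particular $F\to T$ is injective. We prove surjectivity in four steps.

\medskip
\emph{Step 1: every $\alpha\in T$ is a scalar multiple of a pairing.}
Let $U=V^{\otimes n}$. Identifying $w(U)$ with $w(V)^{\otimes n}$, the assignment $\alpha\mapsto\alpha^{\otimes n}$ is a map of theories $T(V)\to T(U)$. (It is not linear, but it need not be.) The group $\mathrm{GL}(U)$ acts on the theory $T(U)$, so $\alpha^{\otimes n}$ is invariant by \eqref{eq:unique}. By the first fundamental theorem of invariant theory \cite{We}, it is a linear combination of the tensors $\pi(U)=\pi(V)^{\otimes n}$.

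The $n$-th tensor powers of at most $n+1$ pairwise non-proportional non-zero vectors are linearly independent, as one sees by evaluating them on products of linear forms. Taking for $n$ the number of pairings of $w$, we conclude that $\alpha=\lambda\,\pi(V)$ for some $\lambda\in\CC$ and some pairing $\pi$.

\medskip
\emph{Step 2: if $\lambda\neq0$, then $\pi$ has no crossings.}
Let $U=V^{\otimes2}$, with basis $e_1,\dots,e_4$. Grade $U$ by $\ZZ^4$, giving $e_i$ the $i$-th standard weight $a_i$ and the dual basis vector the weight $-a_i$. By Step 1, the map $T\to T(U)$ lands in the subtheory $T^{\mathrm{gr}}$ of weight-preserving maps.

Let $\omega$ be the alternating form on $\ZZ^4$ with $\omega(a_1,a_2)=1$ and with $a_3,a_4$ in its kernel. For a word $v$, let $J_v$ be the automorphism of $v(U)$ that multiplies a basis tensor whose factors have weights $b_1,\dots,b_r$ by
\[ 2^{\sum_{k<l}\omega(b_k,b_l)}. \]
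Sending $\beta\colon u\to v$ to $J_v\beta J_u^{-1}$ defines an automorphism of the theory $T^{\mathrm{gr}}$. It respects horizontal composition because $J_{uv}$ differs from $J_u\otimes J_v$ by a factor that depends only on the two total weights. It fixes units and counits because $\omega(b,-b)=0$. By \eqref{eq:unique}, the diagonal operator $J_w$ therefore fixes $\pi(U)$.

Suppose that two pairs of $\pi$ cross. Then $\pi(U)$ involves the basis tensor that carries the index $1$ on the first pair, the index $2$ on the second pair and the index $3$ on all others. In order, the four letters of the crossing pairs have weights $a,b,-a,-b$ with $\omega(a,b)=\pm1$. So $J_w$ multiplies this basis tensor by $2^{2\omega(a,b)}\neq1$, which is a contradiction.

\medskip
\emph{Step 3: if $\lambda\neq0$, then $\pi$ is a matching.}
So far we know that $T$ lies in the subtheory $T^{\mathrm{pl}}\subseteq T(V)$ of scalar multiples of planar diagrams. These are systems of disjoint arcs as in Definition \ref{def:F}, but with no condition on the indices. Orient each arc $s$ as in Observation \ref{obs:turn}. Define its \emph{defect} $\delta(s)$ as the increase of the index along $s$ minus the signed number of clockwise half-turns of $s$. Defects add when arcs are concatenated, and a planar diagram is a matching if and only if all its defects vanish.

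Let $Q\neq\id$ be a unipotent automorphism of $V$. Modify the value of every planar diagram by inserting $Q^{\delta(s)}$ on each arc $s$, keeping the scalar factor. This defines an endomorphism of the theory $T^{\mathrm{pl}}$. Indeed, a closed loop arising in a composite contributes $\mathrm{tr}(Q^k)=2$ for some $k$, just as it did before the modification. By \eqref{eq:unique} we get $\bigotimes_sQ^{\delta(s)}=\id$. So each $Q^{\delta(s)}$ is a scalar, and each $\delta(s)$ is zero.

\medskip
\emph{Step 4: $\lambda=1$.}
Now $T$ lies in the subtheory of $T(V)$ consisting of zero maps and non-zero multiples of matchings. Composing matchings creates no loops, so taking the coefficient $\lambda$ is a map from this subtheory to the theory $T(\CC)$ of a line. Sending every $2$-morphism to $1\in\CC$ is another such map. By \eqref{eq:unique} they agree on $T$. Thus every $2$-morphism of $T$ is a matching.
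\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}, \ref{thmC} and \ref{thmD}]
In Theorem \ref{thmD}, condition (1) implies (2) by Theorem \ref{thm:plane}. Condition (2) implies (3) and the final assertion by Theorem \ref{thm:bijection} and Observation \ref{obs:PE}. Condition (3) implies (1) because $\CC^2$ is fully adjointable.

So the absolute properties that hold for the plane are the properties $P_E$ for determinate $E$. Such a property is vacuous precisely when $E=[1]$. Theorem \ref{thmA} now follows from Theorem \ref{thm:four} and Observation \ref{obs:PE}, and Theorem \ref{thmC} follows from Theorem \ref{thm:comp}.
\end{proof}

\end{document}
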